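\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[Divisoriality Patterns]{Divisoriality Patterns of Prime Ideals along\\ Chains and Lattices of B\'ezout Domains}
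\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tran and Nguyen showed that the divisoriality of a prime can alternate along an infinite chain of B\'ezout domains. We determine all the patterns that occur in families of Pr\"ufer domains closed under intersections and directed unions. The only restriction is that the nondivisorial stages are closed under finite intersections. Every such pattern occurs in B\'ezout domains of dimension at most three, and this bound is optimal. We also classify the patterns on saturated chains with countably many jumps, and the primes of finite-dimensional Pr\"ufer domains at which an infinite ascending alternation can start.
\end{abstract}

\maketitle

\section{Background and main results}

A nonzero prime of a Pr\"ufer domain extends to a prime of every ring between the domain and its localization at that prime. The extension may be divisorial in some of these rings and not in others. Problem~12 of \cite{CFFG} asks whether the two behaviors can alternate forever. Here we ask which distributions of the two behaviors are possible at all.

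For a domain $D$ with quotient field $K$ and a subset $I\subseteq K$, write $(D:I)=\{f\in K:fI\subseteq D\}$. A nonzero ideal $I$ is \emph{divisorial} if $I=(D:(D:I))$. The domain is \emph{Pr\"ufer} if its nonzero finitely generated ideals are invertible, and \emph{B\'ezout} if they are principal. We write $[D,D']$ for the set of rings between $D$ and $D'$. Dimension means Krull dimension.

The basic theory of divisorial primes in Pr\"ufer domains is developed in \cite{HP,FHP84,FHP86,FHL}, and Lucas \cite{L15,L17} studied their extensions and contractions. For a Pr\"ufer domain $R$ and a nonzero prime $P$, the problem in \cite{CFFG} has two parts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Can there be a chain $R=R_0\subsetneq R_1\subsetneq\cdots$ inside $R_P$ with $PR_j$ divisorial exactly for even $j$? What happens in its union?
\item Can there be a chain $R=R_0\supsetneq R_1\supsetneq\cdots$, whose intersection has the quotient field of $R$, with $P\cap R_j$ divisorial exactly for even $j$? What happens in its intersection?
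\end{enumerate}

Tran and Nguyen \cite[Theorems~1.1 and~1.2]{TN} constructed an alternating chain of B\'ezout domains indexed by $\Z$ with both limit primes nondivisorial. By two further constructions they obtained a divisorial limit in each direction. Their fields are uncountable and have infinite transcendence degree. In their descending example with a divisorial limit \cite[Section~10]{TN}, the intersection is the pullback of a subring of a proper subfield of a residue field, so it is not Pr\"ufer. Their work therefore leaves open whether this limit behavior occurs among Pr\"ufer domains.

To prescribe all stages and all limits at once, let $L$ be a complete lattice, with least element $\bot$ and greatest element $\top$. An element $c$ is \emph{compact} if every nonempty directed set with join at least $c$ has a member at least $c$. Let $L_c$ be the set of compact elements. The lattice is \emph{algebraic} if every element is a join of compact ones. Any family of rings that has a largest member and is closed under intersections and directed unions is an algebraic lattice.

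Let $L$ be algebraic and $N\subseteq L$. A \emph{realization} of $(L,N)$ consists of a Pr\"ufer domain $R$, a nonzero prime $P$, and distinct rings $R_x\in[R,R_P]$, $x\in L$, such that $R_\bot=R$,
\begin{equation}\label{eq:continuity}
 R_{\bigwedge S}=\bigcap_{x\in S}R_x\quad(S\neq\varnothing),
 \qquad
 R_{\bigvee S}=\bigcup_{x\in S}R_x\quad(S\neq\varnothing\text{ directed}),
\end{equation}
and
\[
 PR_x\text{ is nondivisorial in }R_x\quad\Longleftrightarrow\quad x\in N.
\]
Its \emph{dimension} is $\dim R$, which bounds the dimension of every $R_x$.

\begin{theorem}[Classification of patterns]\label{thm:main}
Let $L$ be an algebraic lattice and $N\subseteq L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pair $(L,N)$ has a realization if and only if $n\wedge n'\in N$ for all $n,n'\in N$. It then has a realization by B\'ezout domains of dimension at most three.
\item There is a realization of dimension at most two if and only if, for every $d\notin N$ lying below some member of $N$, there is a compact $c\nleq d$ such that
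\begin{equation}\label{eq:dim-two}
 c\wedge d\leq n\ \Longrightarrow\ c\leq n\qquad(n\in N).
\end{equation}
Again the rings may be chosen B\'ezout.
\item If $L$ is countable and $N$ is as in \textup{(i)}, there is a realization by B\'ezout overrings of $\Z[X,Y]$ with $R_P=\Q[X,Y]_{(X)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[All patterns on all chains]\label{cor:chains}
If $L$ is an algebraic chain, then every subset $N\subseteq L$ is realized by B\'ezout domains of dimension at most three. A realization of dimension at most two exists if and only if $N$ contains the infimum of each of its nonempty subsets.
\end{corollary}

For example, take $L=\{\bot\}\cup\Z\cup\{\top\}$, and let $N$ consist of the odd integers and any subset of $\{\bot,\top\}$. This gives bilateral alternating chains in $\Q(X,Y)$ with each of the four combinations of limit behavior, and both limit rings are B\'ezout. The corollary also shows that, in (b), a Pr\"ufer intersection with divisorial limit prime must have dimension at least three. So the bound in Theorem~\ref{thm:main}(i) is optimal. The transcendence degree in (iii) is optimal as well, since valuations of a field of transcendence degree at most one over $\Q$ have rank at most two.

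A new restriction appears if no ring may be inserted into the chain. In an algebraic chain, each compact $y\neq\bot$ has an immediate predecessor $y^-$. We call such a $y$ a \emph{jump}, and call it \emph{neutral} if $N$ contains both or neither of $y^-$ and $y$. A realization is \emph{saturated} if it is a maximal chain in $[R_\bot,R_\top]$.

\begin{theorem}[Saturated chains]\label{thm:saturated}
Let $L$ be an algebraic chain and $N\subseteq L$. If $(L,N)$ has a saturated realization, then
\begin{equation}\label{eq:neutral}
 (n,d]\text{ contains a neutral jump whenever }n<d,\ n\in N,\ d\notin N.
\end{equation}
Conversely, if $L$ has at most countably many jumps and \eqref{eq:neutral} holds, there is a saturated realization by B\'ezout domains of dimension at most three. The converse fails for a chain with $\aleph_1$ jumps.
\end{theorem}

Finally, we fix the pair $(R,P)$. Let $\operatorname{alt}(R,P)$ be the supremum of the integers $m\geq0$ for which $[R,R_P]$ contains a chain
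\begin{equation}\label{eq:alt}
 T_1\subsetneq U_1\subsetneq\cdots\subsetneq T_m\subsetneq U_m
\end{equation}
with every $PT_j$ nondivisorial and every $PU_j$ divisorial.

\begin{theorem}[Prescribed initial pair]\label{thm:pair}
Let $P$ be a nonzero prime of a Pr\"ufer domain $R$ with $\dim R/P<\infty$. Let $h\in\{0,1,2,\dots,\infty\}$ be the number of height-one primes of $(P:P)/P$. Then
\[
 h\leq\operatorname{alt}(R,P)\leq h+1.
\]
A chain as in \textup{(a)} starts at $(R,P)$ if and only if $P$ is divisorial and $h=\infty$.
\end{theorem}

From \cite{TN} we take the idea of auxiliary valuations that converge to a composite valuation and force membership in it. We apply it to valuations of rank three. Removing the auxiliary conditions then \emph{exposes} a valuation, but need not make the prime divisorial. The prime remains nondivisorial exactly when the set of exposed valuations belongs to an ideal of sets, and this ideal can be prescribed.

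Section~\ref{sec:prelim} proves the intersection laws. Sections~\ref{sec:group} and~\ref{sec:calc} give the general construction, and Section~\ref{sec:small} carries it out in $\Q(X,Y)$. Sections~\ref{sec:saturated} and~\ref{sec:pair} prove Theorems~\ref{thm:saturated} and~\ref{thm:pair}.

\section{Preliminaries}\label{sec:prelim}

Let $R$ be a Pr\"ufer domain with quotient field $K$, and let $P$ be a nonzero prime. Put
\[
 V=R_P,\qquad \m=PV,\qquad
 \cN=\{T\in[R,V]:PT\text{ is nondivisorial in }T\}.
\]
Every overring $T$ of $R$ is Pr\"ufer, and each prime $Q$ of $T$ satisfies $T_Q=R_{Q\cap R}$ and $Q=(Q\cap R)T$ \cite[Theorem~26.1]{G}. Thus $\dim T\leq\dim R$, and $PT=\m\cap T$ for $T\in[R,V]$. A valuation overring $W$ of $R$ is a localization at a prime. According as this prime does not or does contain $P$,
\begin{equation}\label{eq:dichotomy}
 PW=W\qquad\text{or}\qquad \m\subseteq W\subseteq V.
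\end{equation}

For $T\in[R,V]$, put $T^\sharp=(PT:PT)$. This ring lies in $[T,V]$ and increases with $T$. Moreover $PT^\sharp=PT$, so $T^{\sharp\sharp}=T^\sharp$. Invertible primes of a Pr\"ufer domain are maximal, and by a theorem of Huckaba and Papick \cite{HP} (see also \cite[Remark~2.1]{FHL}),
\begin{equation}\label{eq:HP}
 (T:P)=T^\sharp\qquad\text{whenever $PT$ is not invertible.}
\end{equation}
In particular, $(T:P)$ is a ring when $T\in\cN$.

\begin{lemma}[Conductor test]\label{lem:test}
A ring $T\in[R,V]$ belongs to $\cN$ if and only if $r(T:P)\subseteq T$ for some $r\in R\setminus P$.
\end{lemma}

\begin{proof}
Since $(T:PT)=(T:P)$, we have $T\in\cN$ exactly when $t(T:P)\subseteq T$ for some $t\in T\setminus PT$. Such a $t$ is a unit of $V$, so $t=r/s$ with $r,s\in R\setminus P$, and $r=st$ has the required property. Conversely, $R\setminus P\subseteq T\setminus PT$.
\end{proof}

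\begin{proposition}[Intersection laws]\label{prop:laws}
If $T_1,T_2\in\cN$, then $T_1\cap T_2\in\cN$. If $\dim R\leq2$, then
\begin{equation}\label{eq:trivial-dual}
 T\in\cN\quad\Longleftrightarrow\quad (T:P)=T,
\end{equation}
and $\cN$ is closed under all nonempty intersections.
\end{proposition}

\begin{proof}
If $r_j(T_j:P)\subseteq T_j$ for $j=1,2$, then $r_1r_2(T_1\cap T_2:P)\subseteq T_1\cap T_2$. Lemma~\ref{lem:test} gives the first assertion.

Suppose $T\in\cN$ and $f\in(T:P)\setminus T$, and take $r$ as in the lemma. Choose a valuation overring $W$ of $T$ with $f\notin W$. As $fP\subseteq W$, we have $PW\neq W$, so $\m$ is a nonzero prime of $W$ by \eqref{eq:dichotomy}. Since $(T:P)$ is a ring, $rf^k\in T$ for all $k$. Hence $r$ lies in the nonmaximal prime $\bigcap_k f^{-k}W$ of $W$. This prime properly contains $\m$, because $r\notin\m$. Thus $\dim R\geq\dim W\geq3$.

This proves one implication in \eqref{eq:trivial-dual}, and the other is the lemma with $r=1$. The last assertion follows because $T\mapsto(T:P)$ commutes with intersections.
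\end{proof}

In any realization, \eqref{eq:continuity} shows that for each $f\in R_\top$ there is a least element $c(f)\in L$ whose ring contains $f$, and that $c(f)$ is compact. Thus
\begin{equation}\label{eq:cf}
 f\in R_x\quad\Longleftrightarrow\quad c(f)\leq x.
\end{equation}

\section{The group and the ring family}\label{sec:group}

Fix an algebraic lattice $L$ and a subset $N$. Adjoin a symbol $\infty$ strictly above every element of $L$. ``Almost all'' will mean all but finitely many.

A \emph{labeled system} consists of a nonempty set $I$, an infinite set $\Omega_i$ for each $i\in I$, and a \emph{label} $c_z\in L_c\cup\{\infty\}$ for each point $z$ of
\[
 \Sigma=I\sqcup\Omega,\qquad \Omega=\bigsqcup_{i\in I}\Omega_i.
\]
We require that $c_\xi\leq c_i$ for $\xi\in\Omega_i$, and that every compact element other than $\bot$ occurs as a label. The set of indices \emph{exposed} at $x\in L$ is
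\[
 E_x=\{i\in I: c_i\nleq x,\text{ and }c_\xi\leq x\text{ for almost all }\xi\in\Omega_i\}.
\]
Let $\cI$ be the family of all subsets of the sets $\bigcup_{n\in F}E_n$, where $F\subseteq N$ is finite and possibly empty.

Order $\Z^3$ lexicographically, and put $\eps=(0,0,1)$. Let $G$ be the set of functions $g=(g_1,g_2,g_3):\Sigma\to\Z^3$ such that:
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item $g(\xi)=g(i)$ for almost all pairs $(i,\xi)$ with $\xi\in\Omega_i$;
\item $g_1$ is constant on $I$, with value denoted by $v(g)$;
\item $g_2|_I$ is bounded with support in $\cI$, and $g_3|_I$ has finite support.
\end{enumerate}
If $\cI=\{\varnothing\}$, we also require $g_2=0$ on all of $\Sigma$.

These conditions are preserved by sums, negatives, and pointwise maxima. So $G$ is a lattice-ordered abelian group, and $v:G\to\Z$ preserves the group and lattice operations. Every $g\in G$ takes only finitely many values. We write $g^+=g\vee0$ and $g^-=(-g)^+$.

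For $x\in L$, define a convex lattice subgroup of $G$ by
\[
 H_x=\{g\in G: g(\Sigma)\subseteq\Z\eps,\text{ and }c_z\leq x\text{ whenever }g(z)\neq0\}.
\]

\begin{lemma}\label{lem:H}
The map $x\mapsto H_x$ is injective. It takes nonempty meets to intersections and directed joins to unions.
\end{lemma}

\begin{proof}
The assertion on meets is clear from the definition. If $g\in H_x$, only finitely many $i\in I$ have $g(i)\neq0$, and almost all of the support of $g$ lies in the corresponding sets $\Omega_i$. Since $c_\xi\leq c_i$ on $\Omega_i$, every label on the support is bounded by the join $c$ of finitely many of these labels. This $c$ is compact, $c\leq x$, and $g\in H_c$. The assertion on directed joins follows.

If $x\nleq y$, choose $z$ with $c_z\leq x$ and $c_z\nleq y$. Take the function equal to $\eps$ on $\{z\}$ if $z\in\Omega$, or on $\{z\}\cup\Omega_z$ if $z\in I$, and zero elsewhere. It lies in $H_x\setminus H_y$.
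\end{proof}

By the Krull--Kaplansky--Jaffard--Ohm theorem \cite[Theorem~III.5.3]{FS}, every lattice-ordered abelian group is the group of divisibility of a B\'ezout domain. So there are a B\'ezout domain $B$ with quotient field $K$ and a surjective homomorphism $w:K^\times\to G$ such that $f\in B$ exactly when $w(f)\geq0$. A generator of $fB+f'B$ has $w$-value $w(f)\wedge w(f')$.

It follows that $v\circ w$ is a nontrivial valuation of $K$, nonnegative on $B$. Let $\p$ be its center on $B$. Let $R_x$ be the localization of $B$ at the set of its nonzero elements with $w$-value in $H_x$. Then $R_x$ is B\'ezout, and
\begin{equation}\label{eq:Rx}
 R_x=\{0\}\cup\{f\in K^\times:w(f)^-\in H_x\}.
\end{equation}
As $v$ vanishes on $H_x$, we have $R_x\subseteq B_\p$. Put $R=R_\bot$ and $P=\p R$, so that $R_P=B_\p$ and $PR_x=\p R_x$. By Lemma~\ref{lem:H} and \eqref{eq:Rx}, the rings $R_x$ are distinct and satisfy \eqref{eq:continuity}.

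\begin{lemma}\label{lem:dim}
One has $\dim B\leq3$. If $\cI=\{\varnothing\}$, then $\dim B\leq2$.
\end{lemma}

\begin{proof}
For a maximal ideal $M$ of $B$, the valuation of $B_M$ has the form $\varphi\circ w$, where $\varphi:G\to\Gamma$ is a surjective homomorphism. Since $B$ is B\'ezout, $\varphi$ preserves the lattice operations.

Given four elements of $G$, partition $\Sigma$ into finitely many parts on which all four are constant. On the $j$th part, some nontrivial integer combination $u_j$ of the four elements vanishes. Then $\bigwedge_j|u_j|=0$. As $\Gamma$ is totally ordered, some $\varphi(u_j)$ is zero. Thus $\Gamma$ has rational rank at most three, and hence $\dim B_M\leq3$. If $\cI=\{\varnothing\}$, all values lie in $\Z\times0\times\Z$, and the argument applies to three elements.
\end{proof}

\section{The divisoriality calculation}\label{sec:calc}

\begin{proposition}\label{prop:calc}
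For the rings \eqref{eq:Rx}, the prime $PR_x$ is nondivisorial if and only if $E_x\in\cI$.
\end{proposition}

\begin{proof}
Call $g\in G$ an \emph{$x$-divisor} if $g\geq0$ and $(g-p)^+\in H_x$ for every $p\in G$ with $p\geq0$ and $v(p)>0$. For $u\in G$ and $p\geq0$, one has $(u+p)^-=(u^--p)^+$. By \eqref{eq:Rx}, a nonzero $f$ therefore lies in $(R_x:\p)$ exactly when $w(f)^-$ is an $x$-divisor. Lemma~\ref{lem:test}, applied to $(B,\p)$, now says that $PR_x$ is nondivisorial if and only if some $\rho\in G$ with $\rho\geq0$ and $v(\rho)=0$ satisfies
\begin{equation}\label{eq:bound}
 (g-\rho)^+\in H_x\qquad\text{for every $x$-divisor }g.
\end{equation}

Suppose $E_x\in\cI$, and let $g$ be an $x$-divisor. For $\xi\in\Omega$, test $g$ against the function $p$ that is zero at $\xi$ and $(1,0,0)$ elsewhere. This shows that $g(\xi)\in\Z\eps$, and that $g(\xi)=0$ unless $c_\xi\leq x$. By (G1), also $g(i)\in\Z\eps$ for all $i\in I$. If $g(i)\neq0$, then $c_\xi\leq x$ for almost all $\xi\in\Omega_i$, so either $c_i\leq x$ or $i\in E_x$.

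Let $\rho$ be $(0,1,0)$ on $\{i\}\cup\Omega_i$ for every $i\in E_x$, and zero elsewhere. It belongs to $G$ because $E_x\in\cI$. The function $(g-\rho)^+$ lies between $0$ and $g$ and vanishes on $E_x$. It therefore belongs to $H_x$, which proves \eqref{eq:bound}.

Conversely, let $\rho$ satisfy \eqref{eq:bound}, and let $i\in E_x$. Let $e\in G$ be $\eps$ on $\{i\}\cup\{\xi\in\Omega_i:c_\xi\leq x\}$ and zero elsewhere. For $k\geq1$ and $p\geq0$ with $v(p)>0$, the function $(ke-p)^+$ lies between $0$ and $ke$ and vanishes at $i$, so it belongs to $H_x$. Thus $ke$ is an $x$-divisor. Since $c_i\nleq x$, condition \eqref{eq:bound} gives $\rho(i)\geq k\eps$ for all $k$. As $\rho_1(i)=0$, this forces $\rho_2(i)\neq0$. Hence $E_x$ is contained in the support of $\rho_2|_I$, and $E_x\in\cI$.
\end{proof}

By definition, $E_n\in\cI$ for $n\in N$. The rings $R_x$ therefore realize $(L,N)$ as soon as
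\begin{equation}\label{eq:separation}
 E_d\nsubseteq\bigcup_{n\in F}E_n
 \qquad\text{for all }d\notin N\text{ and all finite }F\subseteq N.
\end{equation}
We next construct labeled systems with this property.

Consider pairs $i=(a,c)$ with $a\in L$, $c\in L_c\cup\{\infty\}$, and $a\leq c$. Give $i$ the label $c$. Let $\Omega_i$ be a copy of $\{b\in L_c:b\leq a\}\times\NN$, and give $(b,k)$ the label $b$. Since $L$ is algebraic,
\begin{equation}\label{eq:pair}
 (a,c)\text{ is exposed at }x\quad\Longleftrightarrow\quad a\leq x\text{ and }c\nleq x.
\end{equation}

\begin{lemma}\label{lem:pairs}
Suppose $N$ is closed under binary meets. If $d\notin N$ and $F\subseteq N$ is finite, then some pair $(a,c)$ with $a$ compact is exposed at $d$ and at no member of $F$.
\end{lemma}

\begin{proof}
Put $F'=\{n\in F:d\leq n\}$. The compact elements below $d$ form a directed set with join $d$. We can therefore choose a compact $a\leq d$ with $a\nleq n$ for all $n\in F\setminus F'$. If $F'$ is empty, take $c=\infty$. Otherwise $m=\bigwedge F'$ belongs to $N$, so $m>d$. Take a compact $c$ with $a\leq c\leq m$ and $c\nleq d$. In both cases \eqref{eq:pair} gives the result.
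\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
The condition in (i) is necessary by Proposition~\ref{prop:laws}. If it holds, let $I$ consist of all the pairs above. Lemma~\ref{lem:pairs} gives \eqref{eq:separation}, and Lemma~\ref{lem:dim} gives the dimension bound.

For (ii), take a realization of dimension at most two, and let $d\leq m$ with $d\notin N$ and $m\in N$. By \eqref{eq:trivial-dual}, there is $f\in(R_d:P)\setminus R_d$, and $f\in(R_m:P)=R_m$. Put $c=c(f)$, as in \eqref{eq:cf}. Then $c\nleq d$ and $fP\subseteq R_c\cap R_d=R_{c\wedge d}$. If $c\wedge d\leq n\in N$, then $f\in(R_n:P)=R_n$, so $c\leq n$. This is \eqref{eq:dim-two}.

Conversely, assume the condition in (ii). Let $I$ consist of the pairs exposed at no member of $N$. It contains $(c,c)$ for every compact $c$, so we have a labeled system, and $\cI=\{\varnothing\}$. Let $d\notin N$. If $d$ lies below no member of $N$, then $(d,\infty)$ belongs to $I$ and is exposed at $d$. Otherwise the same holds for $(c\wedge d,c)$, with $c$ as in \eqref{eq:dim-two}. Thus \eqref{eq:separation} holds, and Lemma~\ref{lem:dim} gives dimension at most two.
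\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chains}]
Every subset of a chain is closed under binary meets. In dimension at most two, closure under nonempty infima is necessary by Proposition~\ref{prop:laws}. Suppose it holds, and let $d\notin N$ lie below a member of $N$. There is then a least $m\in N$ above $d$, and any compact $c\in(d,m]$ satisfies \eqref{eq:dim-two}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(i) becomes false if finite joins are also required to be composita. Indeed, if $T_1\cap T_2$ and $T_1T_2$ belong to $\cN$, then so does $T_1$. To see this, choose one $r$ serving both rings in Lemma~\ref{lem:test}. Locally $T_1$ and $T_2$ are comparable, so $T_1T_2=T_1+T_2$. For $f\in(T_1:P)$, write $rf=t_1+t_2$ with $t_j\in T_j$. Then $t_2P\subseteq T_1\cap T_2$, so $rt_2\in T_1$ and $r^2f\in T_1$.
\end{remark}

\section{Countable patterns in two variables}\label{sec:small}

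We now replace the group $G$ by explicit valuations of $\Q(X,Y)$. The first lemma is an instance of the classical method of Dress, Gilmer, and Roquette; see \cite{Ro,O}.

\begin{lemma}\label{lem:bezout}
Let $D$ be an intersection of valuation rings of a field $K$, each with residue field $\Q$ or $\mathbb F_p$ with $p\equiv2\pmod9$. Then $D$ is a B\'ezout domain with quotient field $K$.
\end{lemma}

\begin{proof}
The roots of $t^2+t+1$ are the primitive cube roots of unity. Those of $t^3-3t+1$ are the elements $\zeta+\zeta^{-1}$ with $\zeta$ a primitive ninth root of unity. None of these lies in any of the residue fields. For $f,g\in K^\times$, put
\[
 A=f^2+fg+g^2,\qquad C=f^3-3fg^2+g^3,\qquad d=C/A.
\]
For each of the valuations $\nu$, it follows that $\nu(A)=2\mu$ and $\nu(C)=3\mu$, where $\mu=\min\{\nu(f),\nu(g)\}$. Hence $f/d,g/d\in D$, and
\[
 d=f\,\frac{f^2-3g^2}{A}+g\,\frac{g^2}{A}\in fD+gD.
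\]
So $fD+gD=dD$. Taking $g=1$ expresses $f$ as a quotient of the elements $f/d$ and $1/d$ of $D$.
\end{proof}

Let $L$ be countable and $N$ closed under binary meets. List $N$ as $n_1,n_2,\dots$, allowing a finite or empty list. Consider the triples $(a,c,m)$, with $a\leq c$ in $L_c\cup\{\infty\}$ and $m\geq0$ an integer, such that no $n_j$ with $j\leq m$ satisfies both $a\leq n_j$ and $c\nleq n_j$. They include all triples $(c,c,m)$. Enumerate them as $(a_i,c_i,m_i)$, $i\in I=\{1,2,\dots\}$.

Give $i$ the label $c_i$, and give each point of $\Omega_i=\{(i,k):k\geq i\}$ the label $a_i$. Then $E_x=\{i:a_i\leq x,\ c_i\nleq x\}$, and
\begin{equation}\label{eq:finite-levels}
 x\in N\quad\Longleftrightarrow\quad\{m_i:i\in E_x\}\text{ is finite}.
\end{equation}
Indeed, $m_i<j$ for all $i\in E_{n_j}$, while for $x\notin N$ every $m$ occurs by Lemma~\ref{lem:pairs}.

For integers $\alpha,\beta$ and a prime number $p$, define a valuation $\nu[\alpha,\beta,p]:\Q(X,Y)^\times\to\Z^3$ as follows. Expand a nonzero polynomial as $\sum\gamma_{st}(X-\alpha)^s(Y-\beta)^t$, take the lexicographically least $(s,t)$ with $\gamma_{st}\neq0$, and assign the value $(s,t,\operatorname{ord}_p\gamma_{st})$. By Dirichlet's theorem, choose distinct primes $p_i\equiv2\pmod9$ with $p_i>(m_i+2)^i$. Put
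\[
 \nu_i=\nu[0,m_i,p_i],\qquad
 \nu_{(i,k)}=\nu\bigl[p_i^{k^2},\,m_i+p_i^k,\,p_i\bigr].
\]
For $z\in\{i\}\cup\Omega_i$, let $W_z$ be the valuation ring of $\nu_z$, and let $W'_z=W_z[1/p_i]$ be the valuation ring of its first two coordinates. Both contain $\Z[X,Y]$. Their residue fields are $\mathbb F_{p_i}$ and $\Q$. The ring $W'_i$ depends only on $m_i$ and is contained in $V=\Q[X,Y]_{(X)}$.

The next lemma is a uniform two-variable form of the limiting argument in \cite[Lemma~3.1]{TN}.

\begin{lemma}[Uniform limiting equivalence]\label{lem:limit}
Let $f\in\Q(X,Y)^\times$. The last coordinate of $\nu_i(f)$ is zero for almost all $i$. For almost all $(i,k)\in\Omega$, one has $f\in W_{(i,k)}$ if and only if $f\in W_i$.
\end{lemma}

\begin{proof}
Write $\nu_i(f)=(s,t_i,e_i)$, where $s=\operatorname{ord}_Xf$. We claim that the $t_i$ are bounded, that almost all $e_i$ vanish, and that
\begin{equation}\label{eq:asymptotic}
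 \nu_{(i,k)}(f)=(0,0,sk^2+t_ik+e_i)
\end{equation}
for all $k$ beyond a bound independent of $i$.

It suffices to treat $f\in\Z[X,Y]$, say of degree $\delta$. Then $0\leq t_i\leq\delta$. The coefficients of $f$ in powers of $X$ and $Y-m_i$ are integers of absolute value at most $C(m_i+1)^\delta$, where $C$ depends only on $f$. For large $i$ this is less than $p_i$, so $e_i=0$.

Let $k$ exceed $\delta$ and all the $e_i$, and substitute $X=p_i^{k^2}$ and $Y-m_i=p_i^k$. The term with exponents $(s,t_i)$ has $p_i$-adic order $sk^2+t_ik+e_i$. Every other term has order at least $sk^2+t_ik+k$, which is larger. This proves the claim.

For general $f$, boundedness of $t_i$ and $e_i$ shows that $sk^2+t_ik+e_i$ has the lexicographic sign of $(s,t_i,e_i)$ for large $k$, uniformly in $i$. Since $i\leq k$, only finitely many points of $\Omega$ are excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
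Define
\[
 R_x=\bigcap_{z\in\Sigma}W'_z\ \cap\bigcap_{c_z\nleq x}W_z .
\]
By Lemma~\ref{lem:bezout}, these are B\'ezout domains between $\Z[X,Y]$ and $V$. Put $R=R_\bot$ and $P=XV\cap R$. Then $R_P=V$, since $R$ is Pr\"ufer.

The rings are distinct, because $1/p_i\in R_x$ exactly when $c_i\leq x$. For $f\in\bigcap_zW'_z$, we have $f\in R_x$ exactly when $c_z\leq x$ for all $z$ in the set $\Sigma_f=\{z:f\notin W_z\}$. This gives the meet condition in \eqref{eq:continuity}. By Lemma~\ref{lem:limit}, the set $\Sigma_f\cap I$ is finite, and almost all of $\Sigma_f$ lies in the corresponding sets $\Omega_i$. The condition on directed joins follows as in Lemma~\ref{lem:H}.

Suppose $PR_x$ is nondivisorial, and take $r$ as in Lemma~\ref{lem:test}. Let $i\in E_x$. Among the rings defining $R_x$, only $W_i$ fails to contain $1/p_i$, and $W_i$ contains $XV$. Therefore $p_i^{-k}P\subseteq R_x$, and so $rp_i^{-k}\in W_i$, for every $k$. Since $r$ is a unit of $V$, the second coordinate of $\nu_i(r)$ must be positive. In other words, $r(0,Y)\in\Q(Y)^\times$ vanishes at $m_i$. This is possible for only finitely many integers $m_i$, so $x\in N$ by \eqref{eq:finite-levels}.

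Now let $x\in N$. Let $r\in R\setminus P$ be the product of $Y-m$ over the finite set $\{m_i:i\in E_x\}$, and let $f\in(R_x:P)$. For $\xi=(i,k)$, both $W_\xi$ and $W'_\xi$ contain $p_i^{k^2}/X$, which is not in $V$. By \eqref{eq:dichotomy}, $P$ generates the unit ideal in each of them that contains $R_x$. Hence $f\in W'_\xi$ for all $\xi$, and $f\in W_\xi$ whenever $c_\xi\nleq x$.

Lemma~\ref{lem:limit} then gives $f\in W_i$ whenever $a_i\nleq x$. Applied to the triples $(\infty,\infty,m)$, this shows that $f\in W'_i$ for every $i$. The remaining rings defining $R_x$ are the $W_i$ with $i\in E_x$. For these, $rf$ lies in the maximal ideal of $W'_i$, which is contained in $W_i$. Thus $r(R_x:P)\subseteq R_x$, and $PR_x$ is nondivisorial.
\end{proof}

\section{Saturated chains}\label{sec:saturated}

A ring extension $T\subsetneq T'$ is \emph{minimal} if no ring lies strictly between $T$ and $T'$. The $T$-module $T'/T$ is then supported at a single maximal ideal \cite[Th\'eor\`eme~2.2]{FO}.

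\begin{lemma}\label{lem:step}
Let $T\subsetneq T'$ belong to $[R,V]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $PT=PT'$ and $T\in\cN$, then $T'\in\cN$.
\item If $PT\neq PT'$ and the extension is minimal, then $T\in\cN$ if and only if $T'\in\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $r$ as in Lemma~\ref{lem:test} for $T$. Since $T'\subseteq(T:P)$, we have $PT'+rT'\subseteq T\neq T'$. So $PT'$ is not maximal, and hence not invertible. By \eqref{eq:HP}, $(T':P)=(PT':PT')=(T:P)$, and the same $r$ serves for $T'$.

For (ii), let $M$ be the maximal ideal supporting $T'/T$. If $P\subseteq M$, then $PT'\subseteq\m\subseteq T_M$. As $T'$ is contained in the localization of $T$ at every other maximal ideal, we get $PT'\subseteq T\cap\m=PT$, a contradiction. So there is $p\in P\setminus M$, and it acts bijectively on $T'/T$. The modules $\operatorname{Ext}^j_T(T/PT,T'/T)$ are also killed by $p$, so they vanish. Applying $\operatorname{Hom}_T(T/PT,-)$ to
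\[
 0\longrightarrow T'/T\longrightarrow K/T\longrightarrow K/T'\longrightarrow0
\]
gives $(T:P)/T\cong(T':P)/T'$. Now use Lemma~\ref{lem:test}.
\end{proof}

\begin{proposition}\label{prop:sat-nec}
If $(L,N)$ has a saturated realization, then \eqref{eq:neutral} holds.
\end{proposition}

\begin{proof}
Let $n<d$ with $n\in N$ and $d\notin N$. By Lemma~\ref{lem:step}(i), there is $f\in PR_d\setminus PR_n$. Since $PR_x=\m\cap R_x$ for all $x$, the element $y=c(f)$ is a jump in $(n,d]$, and $f\in PR_y\setminus PR_{y^-}$. The extension $R_{y^-}\subsetneq R_y$ is minimal by saturation. So $y$ is neutral by Lemma~\ref{lem:step}(ii).
\end{proof}

\begin{lemma}\label{lem:once}
If $L$ is a chain and each jump labels exactly one point of $\Sigma$, then the rings \eqref{eq:Rx} form a maximal chain in $[R_\bot,R_\top]$.
\end{lemma}

\begin{proof}
By \eqref{eq:continuity}, a ring $T$ inserted into the chain would have a largest $R_x$ below it and a smallest one above it. Hence $R_{y^-}\subsetneq T\subsetneq R_y$ for some jump $y$. Let $z$ be the point labeled $y$, so that $H_{y^-}=\{g\in H_y:g(z)=0\}$.

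Take $f\in T\setminus R_{y^-}$ and write $B+fB=s^{-1}B$. Then $s$ is a unit of $T$, and $g=w(s)=w(f)^-$ lies in $H_y$ and satisfies $g(z)>0$. For $0\neq f'\in R_y$, the element $w(s^kf')^-=(w(f')^--kg)^+$ of $H_y$ vanishes at $z$ when $k$ is large. So $s^kf'\in R_{y^-}$ and $f'\in T$. This gives $T=R_y$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:sat-suff}
Suppose that the chain $L$ has at most countably many jumps and that \eqref{eq:neutral} holds. Then there is a labeled system satisfying \eqref{eq:separation} in which each jump labels exactly one point.
\end{proposition}

\begin{proof}
Let $\cJ$ be the set of neutral jumps. By \eqref{eq:neutral}, every other jump $y$ satisfies $y^-\notin N$ and $y\in N$; we call it a \emph{drop}. Moreover,
\begin{equation}\label{eq:infinite}
 \cJ\cap(n,d]\text{ is infinite whenever }n<d,\ n\in N,\ d\notin N.
\end{equation}
Otherwise choose a counterexample with the fewest neutral jumps, and let $y$ be one of them. Then $(y,d]$ is a smaller counterexample if $y\in N$, and $(n,y^-]$ is one if $y\notin N$.

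List the jumps as $y_1,y_2,\dots$. The map $x\mapsto\sum_{y_j\leq x}2^{-j}$ embeds $L$ in the real line. So every nonempty subset of $L$ contains a cofinal sequence and a coinitial sequence.

Let $\mathcal B$ be the countable family of those sets among
\[
 \cJ\cap[y,y'],\qquad
 \{u\in\cJ:u\geq y,\ \cJ\cap[y,u]\text{ finite}\},\qquad
 \{u\in\cJ:u\leq y,\ \cJ\cap[u,y]\text{ finite}\},
\]
with $y,y'\in\cJ$, that are infinite. Every infinite convex subset $C$ of $\cJ$ contains a member of $\mathcal B$. Indeed, suppose $C$ contains none of the first kind, and fix $y\in C$. Infinitely many elements of $C$ lie on one side of $y$, each at finite distance from $y$ in $\cJ$. By convexity, $C$ contains a member of the second or third kind.

We introduce three kinds of indices $i$. In each case $\Omega_i$ is a sequence of points.

First, take one index, labeled $y$, for each drop $y$. Put
\[
 J_y=\{x<y:[x,y^-]\cap N=\varnothing\}.
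\]
If no member of $N$ is less than $y$, label all of $\Omega_i$ by $\bot$. Otherwise choose $n_1\leq n_2\leq\cdots$ cofinal in $\{n\in N:n<y\}$ and $d_1\geq d_2\geq\cdots$ coinitial in $J_y$. Take the $k$th label on $\Omega_i$ from $\cJ\cap(n_k,d_k]$. In either case, the index is exposed at every element of $J_y$ and at no element of $N$.

Second, take one index for each pair $(A,A')$ with $A\in\mathcal B\cup\{\{\bot\}\}$ and $A'\in\mathcal B\cup\{\{\infty\}\}$ such that $A$ lies entirely below $A'$. Take $c_i$ from $A'$ and the labels on $\Omega_i$ from $A$.

So far we have to choose countably many labels in $\cJ$. Each is chosen from an infinite set, by \eqref{eq:infinite} and the definition of $\mathcal B$. We make the choices one at a time, without repetition.

Third, for each unused $y\in\cJ$, take an index with $c_i=\infty$. Label one point of $\Omega_i$ by $y$ and the others by $\infty$. Every jump now labels exactly one point.

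To verify \eqref{eq:separation}, let $d\notin N$ and let $F\subseteq N$ be finite. If $d\in J_y$ for some drop $y$, the index labeled $y$ suffices. Assume that there is no such drop.

We claim that $\cJ\cap(d,n]$ is infinite for every $n\in N$ above $d$. If it were finite, \eqref{eq:infinite} would allow at most one drop in $(d,n]$, so $[d,n]$ would be finite. Its least element in $N$ would then be a drop $y$ with $d\in J_y$, contrary to the assumption.

Let $n'$ be the largest member of $F$ below $d$, and $n''$ the smallest above $d$. Choose $A,A'\in\mathcal B$ with $A\subseteq(n',d]$ and $A'\subseteq(d,n'']$. If $n'$ does not exist take $A=\{\bot\}$, and if $n''$ does not exist take $A'=\{\infty\}$. The index belonging to $(A,A')$ is exposed at $d$ and at no member of $F$.
\end{proof}

\begin{proposition}\label{prop:fodor}
There are an algebraic chain $L$ with $\aleph_1$ jumps and a subset $N$ satisfying \eqref{eq:neutral} such that $(L,N)$ has no saturated realization.
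\end{proposition}

\begin{proof}
Let $L$ consist of $\bot$ and the pairs of ordinals $(\alpha,k)$ with $\alpha<\omega_1$ and $k\leq\omega$. Put $(\beta,j)<(\alpha,k)$ if $\beta>\alpha$, or if $\beta=\alpha$ and $j<k$. This is an algebraic chain whose jumps are the pairs with $k<\omega$. It contains no densely ordered subset with more than one element. Let $N$ be the complement of the set of elements $d_\lambda=(\lambda,\omega)$, where $\lambda$ ranges over the nonzero countable limit ordinals. The jumps $(\lambda,k)$ are neutral, so \eqref{eq:neutral} holds.

Suppose there is a saturated realization. As $\top\in N$, no $PR_x$ is invertible, so every $(R_x:P)$ is a ring. Call a jump $y$ \emph{visible} at $x$ if $(R_x:P)\cap R_y\nsubseteq R_{y^-}$. This property persists as $x$ increases.

Fix $\lambda$, and put $d=d_\lambda$ and $n=(\lambda,0)$. We claim that some jump $y_\lambda>d$ is visible at $d$ but not at $n$. Choose $r$ as in Lemma~\ref{lem:test} for both $R_n$ and $R_\top$. Since $d\notin N$, there is $f\in(R_d:P)$ with $rf\notin R_d$. For a rational number $q=a/b$ with $1\leq a\leq b$, the element $r^af^b$ lies in $R_\top\cap(R_d:P)$. Put $y(q)=c(r^af^b)$. All the rings are integrally closed, so $y(q)$ depends only on $q$, and $y(q)>d$. By construction $y(q)$ is visible at $d$.

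If $y=y(q)$ is visible at $n$, minimality gives $R_y=R_{y^-}[g]$ for some $g\in(R_n:P)$. All $rg^k$ lie in $R_n$, so $rR_y\subseteq R_{y^-}$. Using a common denominator, we obtain $y(q')<y(q)$ for $q<q'\leq1$. This cannot hold for every $q$, since $L$ would then contain a copy of $\Q\cap(0,1]$ in reverse order. The claim follows.

If $\mu>\lambda$, then $d_\mu<(\lambda,0)$, so $y_\mu$ is visible at $(\lambda,0)$ and differs from $y_\lambda$. On the other hand, the first coordinate of $y_\lambda$ is less than $\lambda$. By Fodor's lemma it is constant for uncountably many $\lambda$. This is impossible, since only countably many elements of $L$ share a first coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturated}]
Necessity is Proposition~\ref{prop:sat-nec}. For sufficiency, apply Sections~\ref{sec:group} and~\ref{sec:calc} to the system of Proposition~\ref{prop:sat-suff}, and use Lemma~\ref{lem:once}. The last assertion is Proposition~\ref{prop:fodor}.
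\end{proof}

\section{Chains with a prescribed initial pair}\label{sec:pair}

Let $R$, $P$, and $h$ be as in Theorem~\ref{thm:pair}, and put $S=R^\sharp=(P:P)$. For $T\in[R,V]$, let $\cH(T)$ be the set of valuation rings $W\in[T^\sharp,V]$ such that $W/\m$ has rank one. This set decreases as $T$ increases. The members of $\cH(R)$ are the rings $S_Q$ with $Q/P$ of height one, so there are $h$ of them.

\begin{proposition}\label{prop:upper}
One has $\operatorname{alt}(R,P)\leq h+1$.
\end{proposition}

\begin{proof}
Assume $h<\infty$. Let $T\subseteq U$ belong to $[R,V]$, with $T\in\cN$ and $PU$ not invertible. We show that $\cH(T)=\cH(U)$ implies $U\in\cN$.

Each $W\in\cH(T)$ is centered on a prime of $R$ properly containing $P$. Taking a product, choose $s\in R\setminus P$ that is a nonunit in all these rings. The image $D$ of $T^\sharp$ in $V/\m$ is an overring of $R/P$, so it is a finite-dimensional Pr\"ufer domain. A localization of $D$ at a maximal ideal is therefore either the field $V/\m$, or a valuation ring contained in $W/\m$ for some $W\in\cH(T)$. In the second case it contains the maximal ideal of $W/\m$. Since $U^\sharp\subseteq W$, it contains the image of $sU^\sharp$. Hence this image lies in $D$; that is, $sU^\sharp\subseteq T^\sharp+\m$.

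Take $r\in R\setminus P$ with $rT^\sharp\subseteq T$. By \eqref{eq:HP},
\[
 rs(U:P)=rsU^\sharp\subseteq(T+\m)\cap U^\sharp=T+PU\subseteq U.
\]
So $U\in\cN$, as asserted.

In a chain \eqref{eq:alt}, the ideal $PU_j$ is not invertible for $j<m$, because $PT_{j+1}$ is not. Therefore $\cH(U_j)\subsetneq\cH(T_j)$ for $j<m$, and $m-1\leq h$.
\end{proof}

\begin{lemma}\label{lem:survival}
If $M\supseteq P$ is a maximal ideal of $S$ and $b\in S\setminus M$, then $S[1/b]^\sharp\subseteq S_M$.
\end{lemma}

\begin{proof}
Suppose $f\in S[1/b]^\sharp\setminus S_M$. Choose $u\in M\cap(1+bS)$, and put $J=(S\cap f^{-1}S)+uS$. This ideal is finitely generated, since $S\cap f^{-1}S$ is the inverse of $S+fS$. It is contained in $M$. It is not contained in $P$, because $f\in V=S_P$.

Let $M'$ be a maximal ideal containing $J$. Then $b\notin M'$, so $fP\subseteq S[1/b]\subseteq S_{M'}$, while $f\notin S_{M'}$. Hence $P\subseteq M'$. Since $S_{M'}$ is a valuation ring and $J\nsubseteq P$, we get $PS_{M'}\subseteq JS_{M'}$. It follows that $P\subseteq J$.

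Now $J^{-1}P$ is an ideal of $S$ whose product with $J$ is $P$. As $P$ is prime, $J^{-1}P\subseteq P$. Thus $J^{-1}\subseteq S$, which is impossible for a proper invertible ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
For each prime $Q$ of $S$ with $Q/P$ of height one, fix a maximal ideal $M(Q)\supseteq Q$. Distinct such primes $Q$ are incomparable, and hence comaximal. For the integers $1\leq n\leq h$, we choose such primes $Q_n$ and elements $a_n$ with
\begin{equation}\label{eq:choice}
 a_n\in Q_n\setminus P,\qquad a_n\notin M(Q_m)\quad(m>n).
\end{equation}
For finite $h$, list the primes and use prime avoidance.

For $h=\infty$, we keep an infinite set of candidate primes at each step. Take two candidates $Q,Q'$ and an element $a\in Q$ with $1-a\in Q'$. No maximal ideal contains both $a$ and $1-a$. After interchanging $(Q,a)$ and $(Q',1-a)$ if necessary, we have $a\notin M(Q'')$ for infinitely many candidates $Q''$. In particular, $a\notin P$. Put $Q_n=Q$ and $a_n=a$, and retain only these candidates $Q''$. This achieves \eqref{eq:choice}.

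Define
\[
 T_n=S[1/(a_1\cdots a_{n-1})]^\sharp\quad(1\leq n\leq h+1),
 \qquad
 U_n=T_n+PT_{n+1}\quad(1\leq n\leq h).
\]
These are rings in $[R,V]$, with $T_n\subseteq U_n\subseteq T_{n+1}$. Let $n\leq h$. Lemma~\ref{lem:survival} gives $T_n\subseteq S_{M(Q_n)}$, so $PT_n$ is not maximal. By \eqref{eq:HP}, $(T_n:P)=T_n^\sharp=T_n$, and therefore $T_n\in\cN$.

Next, $(U_n:P)$ contains $T_{n+1}$, and hence all powers of $1/a_n$. Also $U_n\subseteq T_n+\m\subseteq S_{Q_n}$. If $r\in R$ and $r(U_n:P)\subseteq U_n$, then
\[
 r\in\bigcap_{k\geq1}a_n^kS_{Q_n}=\m,
\]
because $Q_n/P$ has height one. Thus $U_n\notin\cN$ by Lemma~\ref{lem:test}.

Consecutive members of $T_1\subseteq U_1\subseteq T_2\subseteq U_2\subseteq\cdots$, taken over $n\leq h$, differ in divisoriality, so the inclusions are strict. This proves $\operatorname{alt}(R,P)\geq h$, and Proposition~\ref{prop:upper} gives the other bound. If $h=\infty$ and $P$ is divisorial, then placing $R$ before $T_1$ gives a chain as in (a). Conversely, such a chain forces $P$ to be divisorial and $\operatorname{alt}(R,P)=\infty$, so $h=\infty$.
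\end{proof}

\begin{remark}
Infinite alternation already occurs above a classical ring. Let $R=\operatorname{Int}(\Z)$ be the Pr\"ufer domain of integer-valued polynomials \cite[Chapter~VI]{CC}, and let $P=\{f\in R:f(0)=0\}$. If $fP\subseteq P$, then $fX\in P$ gives $f\in\Q[X]$, and $f\binom Xn\in P$ gives $f(n)\in\Z$ for every $n\geq1$. Hence $(P:P)=R$. Since $R/P\cong\Z$, we have $h=\infty$, and the chain $U_1\subsetneq T_2\subsetneq U_2\subsetneq\cdots$ answers (a).
\end{remark}

\end{document}
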